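\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\F{\mathcal F}
\newcommand\E{\mathcal E}
\newcommand\V{\mathcal V}
\newcommand\K{\mathcal K}
\newcommand\Pmc{\mathcal P}
\newcommand\Ii{\mathcal I}
\newcommand\Oc{\mathcal O}
\newcommand\CC{\mathbb C}
\newcommand\Pp{\mathbb P}
\newcommand\mm{\mathfrak m}
\newcommand\eps{\epsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Fitt}{Fitt}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{coroll}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Nodal curves on threefolds via one local identity]
{Tangent spaces to families of nodal curves on projective threefolds via one local identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
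Let $\F$ be a rank-two vector bundle on a smooth projective threefold, and let $\V_\delta(\F)$ be the scheme of sections of $\F$ vanishing on irreducible curves with $\delta$ nodes. Flamini described the tangent spaces of $\V_\delta(\F)$ by means of the double points of a divisor in the projective bundle of $\F$. We give a short and elementary proof of his theorem. All its assertions are read off from one equality of modules at each node, which follows from Nakayama's lemma. No analytic normal form, higher direct image or theorem of deformation theory is needed, and $\F$ need not be globally generated. We also recover Flamini's regularity criterion and his uniform bound $\delta\le k+1$.
\end{abstract}

\maketitle

\section*{Introduction}

The infinitesimal study of nodal curves goes back to Severi \cite{Sev}. On a smooth surface, a nodal curve moving in a linear system keeps its nodes to first order exactly when the variation of its equation vanishes at the nodes. This describes the tangent spaces of the corresponding \emph{Severi varieties} (see, for example, \cite{W} and \cite{CS}).

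On a threefold $X$, the linear system is replaced by the space of sections of a rank-two vector bundle $\F$. The scheme $\V_\delta(\F)$ of sections with irreducible, $\delta$-nodal zero-locus was studied by Ballico and Chiantini \cite{BC} for $X=\Pp^3$, and by Flamini \cite{F1} in general. A section now has two components, while a node should still impose a single condition. The main theorem of \cite{F1}, Theorem 3.4 there, says which condition this is.

\medskip
\noindent{\bf Theorem} (see Theorem \ref{thm:main}).
\emph{Let $[s]\in\V_\delta(\F)$. The divisor defined by $s$ in $\Pp_X(\F)$ has one rational double point over each node of $V(s)$. The tangent space to $\V_\delta(\F)$ at $[s]$ is the space of sections of the tautological line bundle vanishing at these $\delta$ points, modulo $s$.}
\medskip

The proof in \cite{F1}, revised in \cite[\S3]{F2}, has three ingredients. First, $s$ is put in the normal form $(x_1x_2,x_3)$, which requires analytic or \'etale coordinates since the curve is irreducible. Second, an exact sequence is pushed down from $\Pp_X(\F)$, a higher direct image is shown to vanish, and the result is compared with the equisingular normal sheaf in a commutative diagram. Third, deformation theory is invoked to interpret the sections of that sheaf.

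The purpose of this paper is to prove the theorem without these ingredients. We work in the ordinary local ring $(\Oc,\mm)$ of $X$ at a node and use only the terms of $s$ of order at most two. In a suitable frame of $\F$, Nakayama's lemma gives
\[
\{\xi(s)+As \mid \xi \text{ a vector field},\ A \text{ a } 2\times2 \text{ matrix}\}=\mm\oplus\Oc .
\]
Membership in the right-hand side means vanishing at the double point. Membership in the left-hand side provides an explicit trivialization of the corresponding deformation. For the converse it suffices to evaluate one equation at the moving node.

The theorem is Flamini's and the tools are classical; what we offer is a more direct proof. The module on the left is the extended tangent space to the contact orbit, in the sense of Mather \cite{M}. Trivializing a deformation by a vector field is the familiar first step in the study of versal deformations (see \cite{KS}), and following the moving node is Severi's argument. The local equation of the divisor is used as in \cite{F1}. The passage to this divisor is known as the Cayley trick; compare \cite[Lemma 4.5]{K} for complete intersections.

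There are four sections. Sections \ref{S:1} and \ref{S:2} fix notation and definitions. Section \ref{S:3} contains the proof of the theorem, followed by the regularity criterion. In Section \ref{S:4} we deduce the uniform regularity result of \cite{F1}.

\section{Notation and conventions}\label{S:1}

All schemes are over $\CC$, and $\CC[\eps]$ is the ring of dual numbers, so $\eps^2=0$. Throughout, $X$ is a smooth projective threefold, $\F$ is a rank-two vector bundle on $X$, and $\delta$ is a positive integer. We write $\Pp(H^0(\F))$ for the space of lines in $H^0(X,\F)$.

A hypersurface in a smooth variety has an \emph{ordinary double point} where its equation begins with a nondegenerate quadratic form. On a curve, such a point is a \emph{node}. On a threefold it is the singularity of the cone over a smooth quadric surface, which is the \emph{rational double point} of \cite{F1} and \cite{F2}.

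Let $\pi:\Pmc=\Pp_X(\F)=\operatorname{Proj}(\operatorname{Sym}\F)\to X$ be the projective bundle, so that $\pi_*\Oc_\Pmc(1)=\F$. A local frame of $\F$ gives homogeneous coordinates $[u:v]$ on the fibres. The local section $(g,h)$ of $\F$ then corresponds to the section $ug+vh$ of $\Oc_\Pmc(1)$. The divisor on $\Pmc$ defined by a nonzero global section $s$ is denoted by $D_s$.

Suppose that $C=V(s)$ is a reduced curve. Its normal bundle is $\F|_C$, and its \emph{first cotangent sheaf} $T^1_C$ is the cokernel of the Jacobian map $\mathcal T_X|_C\to\F|_C$, $\xi\mapsto\xi(s)$. This sheaf is supported at the singular points of $C$. Let $\K$ be the kernel of the surjection $\F\to T^1_C$. By definition, in any frame of $\F$ at a point $p$,
\begin{equation}\label{eq:K}
\K_p=\{\xi(s)+As \mid \xi\in\Der_\CC(\Oc_{X,p}),\ A\in M_2(\Oc_{X,p})\},
\end{equation}
where $\xi$ acts on each component of $s$.

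\section{Basic definitions}\label{S:2}

A tangent vector to $\Pp(H^0(\F))$ at $[s]$ has the form $[s+\eps t]$, with $t\in H^0(X,\F)$ determined modulo $\langle s\rangle$. It defines a first-order deformation
\[
C_t:=V(s+\eps t)\subset X\times\Spec\CC[\eps]
\]
of $C=V(s)$.

\begin{definition}
Let $C$ be a nodal curve. We call $C_t$ \emph{trivial at} $p$ if there is an isomorphism of $\CC[\eps]$-algebras $\Oc_{C,p}[\eps]\cong\Oc_{C_t,p}$ which is the identity modulo $\eps$. The deformation $s+\eps t$ is \emph{equisingular} if $C_t$ is trivial at every node of $C$.
\end{definition}

The points of $\V_\delta(\F)$ are the classes $[s]$ such that $V(s)$ is an irreducible curve with exactly $\delta$ nodes and no other singularities. Its scheme structure, left implicit in \cite{F1}, is the usual one for Severi varieties: the nodes must move in a flat family. We spell this out.

For a family of curves $\mathcal C\subset X\times T$ cut out by a family of sections, let $Z_T$ be the \emph{relative singular scheme}. It is defined locally by the two components of the section and the $2\times2$ minors of their Jacobian matrix along $X$. Its ideal in $\mathcal C$ is $\Fitt_1\Omega^1_{\mathcal C/T}$, so it depends only on $\mathcal C\to T$ and commutes with base change. Let $B\subset\Pp(H^0(\F))$ be the open set of sections vanishing on an integral curve with at most nodes. Then $Z_B\to B$ is proper, and its fibres are the reduced sets of nodes (see \eqref{eq:nak} below). Hence it is finite.

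\begin{definition}\label{def:V}
$\V_\delta(\F)$ is the locally closed subscheme of $B$ such that a morphism $T\to B$ factors through $\V_\delta(\F)$ if and only if $Z_T\to T$ is locally free of degree $\delta$. A point of $\V_\delta(\F)$ is \emph{regular} if $\V_\delta(\F)$ is smooth of dimension $h^0(X,\F)-1-\delta$ there.
\end{definition}

This subscheme exists by a general fact, applied to the direct image of $\Oc_{Z_B}$. For a coherent sheaf $M$, the morphisms which pull $M$ back to a locally free sheaf of rank $\delta$ are those which factor through $V(\Fitt_{\delta-1}M)\setminus V(\Fitt_\delta M)$ \cite[Tag 05P8]{St}.

\section{The tangent space $T_{[s]}(\V_\delta(\F))$ and the regularity criterion}\label{S:3}

\begin{theorem}[Flamini]\label{thm:main}
Let $X$ be a smooth projective threefold and $\F$ a rank-two vector bundle on $X$. Let $[s]\in\V_\delta(\F)$, let $C=V(s)$, and let $\Sigma$ be the set of nodes of $C$. Let $\Sigma^1:=\Pp_X(T^1_C)\subset\Pmc$ be the subscheme given by the surjection $\F\to T^1_C$, and put
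\[
\F^\Sigma:=\pi_*(\Ii_{\Sigma^1/\Pmc}\otimes\Oc_\Pmc(1))\subset\F .
\]
Then:
\begin{itemize}
\item[(i)] $\Sigma^1$ consists of $\delta$ reduced points, each a rational double point of $D_s$;
\item[(ii)] for $t\in H^0(X,\F)$, the deformation $s+\eps t$ is equisingular if and only if $t\in H^0(X,\F^\Sigma)$. Moreover,
\[
T_{[s]}(\V_\delta(\F))=\frac{H^0(X,\F^\Sigma)}{\langle s\rangle}\subset\frac{H^0(X,\F)}{\langle s\rangle}=T_{[s]}(\Pp(H^0(\F))).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Fix $p\in\Sigma$ and let $(\Oc,\mm)$ be the local ring of $X$ at $p$. The Zariski tangent space of $C$ at $p$ is a plane. So, after a constant change of frame,
\[
s=(f,z),\qquad f\in\mm^2,\quad z\in\mm\setminus\mm^2 .
\]
Complete $z$ to generators $x,y,z$ of $\mm$. Let $\partial_x,\partial_y,\partial_z$ be the derivations of $\Oc$ dual to $dx,dy,dz$; we denote derivatives by subscripts. Write
\[
f\equiv Q(x,y)+z\,\ell(x,y,z)\pmod{\mm^3},
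\]
with $Q$ a quadratic form and $\ell$ a linear form. Since $p$ is a node of the curve $f=0$ on the smooth surface $z=0$, the form $Q$ is nondegenerate. Modulo $(z)+\mm^2$ we have $f_x\equiv Q_x$ and $f_y\equiv Q_y$, so Nakayama's lemma gives
\begin{equation}\label{eq:nak}
(f_x,f_y,z)=\mm .
\end{equation}
By \eqref{eq:K}, the module $\K_p$ contains $(f_x,0)$, $(f_y,0)$, $(z,0)$ and $(f_z,1)$. All its elements have first component in $\mm$, because $f\in\mm^2$ and $z\in\mm$. Therefore
\begin{equation}\label{eq:key}
\K_p=\mm\oplus\Oc .
\end{equation}

\smallskip
(i) By \eqref{eq:key}, the surjection $\F_p\to T^1_{C,p}$ is the map $\Oc^{2}\to\CC$, $(g,h)\mapsto g(p)$. So the part of $\Sigma^1$ over $p$ is the reduced point $q=[1:0]$. Put $w=v/u$. Near $q$, the divisor $D_s$ has equation $f+wz=0$. This begins with the nondegenerate quadratic form $Q(x,y)+z(w+\ell)$, which proves (i).

\smallskip
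(ii) Write $t=(g,h)$ at $p$. The function $g+wh$ vanishes at $q$ if and only if $g(p)=0$. Thus $t\in H^0(X,\F^\Sigma)$ if and only if condition (a) below holds at every node. Let $Z_t$ be the relative singular scheme of $C_t$. We claim that the following are equivalent:
\begin{itemize}
\item[(a)] $g(p)=0$;
\item[(b)] $C_t$ is trivial at $p$;
\item[(c)] $\Oc_{Z_t,p}\cong\CC[\eps]$ as a $\CC[\eps]$-algebra.
\end{itemize}

(a)$\Rightarrow$(b). By \eqref{eq:key} and \eqref{eq:K}, we can write $t=\xi(s)+As$. Then $\varphi=\mathrm{id}+\eps\xi$ is an automorphism of the $\CC[\eps]$-algebra $\Oc[\eps]$, and
\[
s+\eps t=(I+\eps A)\,\varphi(s).
\]
The matrix $I+\eps A$ is invertible, so $\varphi$ carries the ideal of $C\times\Spec\CC[\eps]$ onto that of $C_t$.

(b)$\Rightarrow$(c). By \eqref{eq:nak}, the singular scheme of $C$ at $p$ is the reduced point $p$. That of the trivial deformation is therefore $\{p\}\times\Spec\CC[\eps]$.

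(c)$\Rightarrow$(a). The quotient map $\psi:\Oc[\eps]\to\Oc_{Z_t,p}\cong\CC[\eps]$ kills $f+\eps g$. It sends $\mm$ into $(\eps)$, so it also kills $f\in\mm^2$. Hence $0=\psi(\eps g)=\eps\,g(p)$. This proves the claim.

Now (b) holds at every node exactly when $s+\eps t$ is equisingular. Since the closed fibre of $Z_t$ consists of $\delta$ reduced points, (c) holds at every node exactly when $Z_t$ is free of degree $\delta$ over $\CC[\eps]$. By Definition \ref{def:V}, this means that $[s+\eps t]$ is tangent to $\V_\delta(\F)$. Both assertions of (ii) follow.
\end{proof}

\begin{remark}
The proof shows that $\F^\Sigma=\K$. Thus $H^0(X,\F^\Sigma)$ is the kernel of the evaluation map
\begin{equation}\label{eq:alpha}
\alpha:H^0(X,\F)\longrightarrow H^0(T^1_C)=\bigoplus_{p\in\Sigma}\F|_p/\operatorname{Im}(ds_p)\cong\CC^\delta ,
\end{equation}
where $ds_p:T_pX\to\F|_p$ is the differential of $s$. On $\Pmc$, the same map is the restriction of sections of $\Oc_\Pmc(1)$ to $\Sigma^1$.

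Note also that $D_s$ is smooth away from $\Sigma^1$. Indeed, if $s=(f_1,f_2)$ locally, then $uf_1+vf_2=0$ is singular exactly where $f_1=f_2=0$ and $u\,df_1+v\,df_2=0$. These are the equations of $\Pp_X(T^1_C)$.
\end{remark}

To pass from tangent spaces to regularity one needs a lower bound for the dimension. As in \cite[Proposition 2.10]{F1}, it comes from counting equations.

\begin{coroll}[cf. {\cite[Corollary 3.9]{F1}}]\label{cor:reg}
The point $[s]\in\V_\delta(\F)$ is regular if and only if $\alpha$ is surjective.
\end{coroll}

\begin{proof}
Put $N=h^0(X,\F)-1$ and let $R$ be the completed local ring of $B$ at $[s]$, a power series ring in $N$ variables. The finite $R$-scheme $Z_{\Spec R}$ is a disjoint union of local schemes $\Spec R_p$, one for each $p\in\Sigma$. In the coordinates and frame chosen above, the universal section is a pair $(F,G)$ in $R[[x,y,z]]$ which reduces to $(f,z)$ modulo $\mm_R$. Then
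\[
R_p=R[[x,y,z]]/(F,G,M_{xy},M_{xz},M_{yz}),\qquad M_{ab}:=F_aG_b-F_bG_a .
\]
The generator $M_{xy}$ is redundant, because $G_z$ is a unit and $G_zM_{xy}=G_yM_{xz}-G_xM_{yz}$. The elements $M_{xz},M_{yz},G$ reduce to $f_x,f_y,z$. By \eqref{eq:nak}, together with the variables of $R$ they form a system of coordinates of $R[[x,y,z]]$. The quotient by these three elements is therefore $R$, and $R_p=R/(c_p)$, where $c_p$ is the image of $F$.

It follows that the ideal of $\V_\delta(\F)$ in $R$, namely $\Fitt_{\delta-1}\bigl(\bigoplus_p R/(c_p)\bigr)$, is generated by the $\delta$ elements $c_p$. Together with Theorem \ref{thm:main}, this gives
\[
N-\delta\le\dim_{[s]}\V_\delta(\F)\le\dim T_{[s]}(\V_\delta(\F))=N-\operatorname{rank}\alpha .
\]
Regularity means that both inequalities are equalities, that is, $\operatorname{rank}\alpha=\delta$.
\end{proof}

\section{Uniform regularity of $\V_\delta(\E\otimes L^{\otimes k})$}\label{S:4}

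We conclude with the principal application given in \cite{F1}. The argument, by products of sections of $L$, is Flamini's.

\begin{theorem}[cf. {\cite[Theorem 4.5]{F1}}]
Let $X$ be a smooth projective threefold, $\E$ a globally generated rank-two vector bundle on $X$ and $L$ a very ample line bundle. If $k\ge0$ and $0<\delta\le k+1$, then every point of $\V_\delta(\E\otimes L^{\otimes k})$ is regular.
\end{theorem}

\begin{proof}
Let $[s]$ be such a point, let $\Sigma$ be the set of nodes of $V(s)$, and fix $p\in\Sigma$. There are at most $k$ other nodes and $L$ is very ample. So we can choose $k$ sections of $L$, none vanishing at $p$, whose product $\lambda$ vanishes on $\Sigma\setminus\{p\}$ (for $k=0$, take $\lambda=1$). Since $\E$ is globally generated, there is $e\in H^0(X,\E)$ such that $(e\otimes\lambda)(p)$ is not on the line $\operatorname{Im}(ds_p)$. In \eqref{eq:alpha}, the vector $\alpha(e\otimes\lambda)$ has a nonzero component at $p$ and at no other node. As $p$ varies these vectors span $\CC^\delta$, and Corollary \ref{cor:reg} applies.
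\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} E. Ballico, L. Chiantini, \emph{A look into the Severi varieties of curves in higher codimension}, Collect. Math. \textbf{49} (1998), 191--201.

\bibitem{CS} L. Chiantini, E. Sernesi, \emph{Nodal curves on surfaces of general type}, Math. Ann. \textbf{307} (1997), 41--56.

\bibitem{F1} F. Flamini, \emph{Families of nodal curves on projective threefolds and their regularity via postulation of nodes}, arXiv:math/0202022.

\bibitem{F2} F. Flamini, \emph{Equivalence of families of singular schemes on threefolds and on ruled fourfolds}, Collect. Math. \textbf{55} (2004), 37--60; arXiv:math/0303308.

\bibitem{KS} A. Kas, M. Schlessinger, \emph{On the versal deformation of a complex space with an isolated singularity}, Math. Ann. \textbf{196} (1972), 23--29.

\bibitem{K} R. Kloosterman, \emph{Nodal complete intersection threefold with defect}, arXiv:1503.05420.

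\bibitem{M} J. N. Mather, \emph{Stability of $C^\infty$ mappings, III: Finitely determined map-germs}, Publ. Math. IH\'ES \textbf{35} (1968), 127--156.

\bibitem{Sev} F. Severi, \emph{Vorlesungen \"uber algebraische Geometrie}, Teubner, Leipzig, 1921.

\bibitem{St} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem{W} J. Wahl, \emph{Deformations of plane curves with nodes and cusps}, Amer. J. Math. \textbf{96} (1974), 529--577.

\end{thebibliography}

\end{document}
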